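\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={(\roman*)}}
\usepackage[hidelinks]{hyperref}
\newcommand{\dens}{\mathrm{d}}
\newcommand{\ldens}{\underline{\mathrm{d}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Kneser's density theorem in higher rank]{Kneser's density theorem in $\Z^d$ and in discrete abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kneser proved that $\ldens(A+B)<\ldens(A)+\ldens(B)$ forces a sumset in $\N$ to be eventually periodic. Griesmer's extension to F{\o}lner nets gives periodicity up to density zero, on parts of the F{\o}lner sets, along a subnet. We obtain Kneser's full conclusion in $\Z^d$, for every $d$, when lower asymptotic density is taken over dilates of all convex bodies containing the origin, or of all such bodies in a given cone. For the corresponding density on an arbitrary discrete abelian group we deduce that $A+B$ is exactly periodic.

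We also show that Kneser's conclusion is false for lower density along rectangles in $\N^d$, $d\geq 2$, and that for dilates of a single convex body the sumset contains entire cosets on balls of proportional size.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Kneser's theorem and F{\o}lner nets}

Let $\Gamma$ be a discrete abelian group. Given $A,B\subseteq\Gamma$, put $A+B:=\{a+b:a\in A,b\in B\}$, and let $H(A):=\{x:A+x=A\}$ be the stabilizer of $A$. If $P$ is a union of $j$ cosets of a subgroup of finite index $k$, put $\dens(P):=j/k$. For $C\subseteq \Z$ let $\ldens(C):=\liminf_n |C\cap\{1,\dots,n\}|/n$.

\begin{theorem}[Kneser \cite{Kneser53}]\label{th:Kneser}
Suppose that $A,B\subseteq\Z$ are nonempty and $\ldens(A+B)<\ldens(A)+\ldens(B)$. Then for some $k\in\N$, the set $A+B$ contains all large elements of $A+B+k\Z$, and $\ldens(A+B)=\dens(A+k\Z)+\dens(B+k\Z)-1/k$.
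\end{theorem}

In \cite{Kneser56} Kneser pointed out that no such theorem was available in $\Z^d$. The task of finding one is recorded as Problem 1 in Griesmer's paper \cite{Griesmer}, which contains the following general result. Here $\ldens_{\mathbf\Phi}(C):=\liminf_i|C\cap\Phi_i|/|\Phi_i|$, and the underline is dropped when the limit exists.

\begin{theorem}[{\cite[Theorem 3.6]{Griesmer}}]\label{th:Griesmer}
Let $A,B\subseteq\Gamma$ be nonempty, and let $\mathbf\Phi$ be a F{\o}lner net with $\delta:=\ldens_{\mathbf\Phi}(A)+\ldens_{\mathbf\Phi}(B)-\ldens_{\mathbf\Phi}(A+B)>0$. There are a subgroup $K$ of finite index $k$, a subnet $(\Phi_{i(j)})$, and a F{\o}lner net of subsets $\Psi_j\subseteq\Phi_{i(j)}$, such that $\liminf_j|\Psi_j|/|\Phi_{i(j)}|\geq k\delta$ and
\[
\dens_{\mathbf\Psi}(A+B+K)=\dens_{\mathbf\Psi}(A+B)\leq \dens_{\mathbf\Psi}(A)+\dens_{\mathbf\Psi}(B)-\delta.
\]
\end{theorem}

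This conclusion is weaker than Kneser's in three ways: one passes to a subnet, one discards part of each F{\o}lner set, and the exceptional set need not be finite. In particular Theorem \ref{th:Griesmer} does not recover Theorem \ref{th:Kneser} \cite[Remark 1.7]{Griesmer}. For arbitrary nets Kneser's conclusion is false \cite[Remark 1.3]{Griesmer}. We show that every discrete abelian group nevertheless carries a natural lower asymptotic density for which all three losses can be removed.

\subsection{Lower asymptotic density in \texorpdfstring{$\Z^d$}{Zd}}

Let $\Gamma=\Z^d\times F$, where $d\geq1$ and $F$ is a finite abelian group, and let $\pi:\Gamma\to\Z^d$ be the projection. The main case is $F=\{0\}$. For $\Omega\subseteq\R^d$ and $R>0$ put
\[
\Omega[R]:=\{x\in\Gamma:\pi(x)\in R\Omega\}.
\]
Each \emph{convex body} $\Omega$ (a compact convex set with nonempty interior) defines a lower density
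\[
\ldens_\Omega(A):=\liminf_{R\to\infty}\frac{|A\cap\Omega[R]|}{|\Omega[R]|}.
\]
Kneser's conclusion can fail for a single body: take $\Omega=[-1,1]^d$ and let $A=B$ be a half-space. We therefore let the body vary.

\begin{definition}
An \emph{open cone} is a nonempty open set $V\subseteq\R^d\setminus\{0\}$, not necessarily convex, with $tV=V$ for all $t>0$. Let $\mathcal K(V)$ be the family of convex bodies $\Omega$ with $0\in\Omega\subseteq V\cup\{0\}$. The \emph{lower asymptotic density of $A$ in $V$} is
\[
\ldens_V(A):=\inf_{\Omega\in\mathcal K(V)}\ldens_\Omega(A).
\]
\end{definition}

No uniformity in $\Omega$ is required in this definition. Our main result is the following.

\begin{theorem}\label{th:Main}
Let $\Gamma=\Z^d\times F$, let $V\subseteq\R^d$ be an open cone, and let $A,B\subseteq\Gamma$ be nonempty sets with
\begin{equation}\label{eq:Hyp}
\ldens_V(A+B)<\ldens_V(A)+\ldens_V(B).
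\end{equation}
Then there is a subgroup $K\leq\Gamma$ of finite index $k$ such that
\begin{enumerate}
\item\label{it:dens} $\dens_\Omega(A+B)=\dens(A+B+K)$ for every $\Omega\in\mathcal K(V)$;
\item\label{it:eq} $\dens(A+B+K)=\dens(A+K)+\dens(B+K)-1/k$;
\item\label{it:cofinite} for every closed cone $V'\subseteq V\cup\{0\}$, the set $A+B$ contains all but finitely many $x\in A+B+K$ with $\pi(x)\in V'$;
\item\label{it:exact} if $V=\R^d\setminus\{0\}$, then $A+B=A+B+K$.
\end{enumerate}
\end{theorem}

For $\Gamma=\Z$ and $V=(0,\infty)$ we have $\ldens_V=\ldens$, and Theorem \ref{th:Main} becomes Theorem \ref{th:Kneser}, which is not used in the proof. For general $d$ it solves Kneser's problem for $\ldens_V$: inequality \eqref{eq:Hyp} holds if and only if $\dens(A+B+K)<\ldens_V(A)+\ldens_V(B)$ for some $K$ of finite index.

\begin{remark}
One cannot take $V'=V$ in \ref{it:cofinite}. For $V=(0,\infty)^2$, the set $A=\{x\in\N^2:x_2\geq\sqrt{x_1}\}$ has $\ldens_V(A)=1$, and $A+A$ omits infinitely many points of $\N^2$.
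\end{remark}

\begin{corollary}\label{cor:r}
Let $A_1,\dots,A_r\subseteq\Z^d\times F$ be nonempty and let $S=A_1+\dots+A_r$. If $\ldens_V(S)<\sum_i\ldens_V(A_i)$, then there is a subgroup $K$ of finite index $k$ such that \ref{it:dens}, \ref{it:cofinite} and \ref{it:exact} hold with $S$ in place of $A+B$, and $\dens(S+K)\geq\sum_i\dens(A_i+K)-(r-1)/k$.
\end{corollary}

\subsection{Arbitrary discrete abelian groups}

Let $\Lambda$ be a finitely generated subgroup of a discrete abelian group $\Gamma$, and let $A\subseteq\Gamma$. If $\Lambda$ is finite, put $\ldens_\Lambda(A):=|A\cap\Lambda|/|\Lambda|$. Otherwise identify $\Lambda$ with some $\Z^d\times F$ and put $\ldens_\Lambda(A):=\ldens_{\R^d\setminus\{0\}}(A\cap\Lambda)$. The identification does not matter, since $GL_d(\Z)$ permutes the convex bodies containing $0$.

Call a family $\mathcal L$ of finitely generated subgroups \emph{exhausting} if each finite subset of $\Gamma$ lies in one of its members. Such a family is directed by inclusion, and we set
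\[
\ldens_{\mathcal L}(A):=\liminf_{\Lambda\in\mathcal L}\ldens_\Lambda(A).
\]
The family of all finitely generated subgroups gives a density that depends only on the group structure of $\Gamma$.

\begin{theorem}\label{th:AllGroups}
Let $\Gamma$ be a discrete abelian group of any cardinality, and let $\mathcal L$ be exhausting. If $A,B\subseteq\Gamma$ are nonempty and $\ldens_{\mathcal L}(A+B)<\ldens_{\mathcal L}(A)+\ldens_{\mathcal L}(B)$, then $K:=H(A+B)$ has finite index $k$, and
\[
\dens(A+B)=\dens(A+K)+\dens(B+K)-1/k.
\]
\end{theorem}

When $\mathcal L$ is an increasing sequence of finite groups, this is a theorem of Bienvenu and Hennecart \cite{BH}.

\begin{remark}
Both $\ldens_V$ and $\ldens_{\mathcal L}$ are lower densities along F{\o}lner nets. For $\ldens_V$, index the nonempty sets $\Omega[R]$ by triples $(\Omega,R,f)$ with $f:\mathcal K(V)\to[1,\infty)$ and $R\geq f(\Omega)$, and direct the triples by pointwise comparison of $f$. For $\ldens_{\mathcal L}$, let $f$ depend on $\Lambda$ as well, and add $\Lambda$ to the index, compared by inclusion. For these nets our theorems have the same hypothesis as Theorem \ref{th:Griesmer}. They give periodicity along the whole net and on the whole of each F{\o}lner set, and in Theorem \ref{th:AllGroups} there is no exceptional set.
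\end{remark}

\subsection{Rectangular density is different}

For $A\subseteq\N^d$ let
\[
\ldens_{\square}(A):=\liminf_{\min_i n_i\to\infty}\frac{|A\cap([1,n_1]\times\dots\times[1,n_d])|}{n_1\cdots n_d}.
\]
This density also involves many shapes, and it is perhaps the first candidate for a $d$-dimensional Kneser theorem. It does not work.

\begin{theorem}\label{th:Rect}
For each $d\geq2$ there is a set $A\subseteq\N^d$ with
\[
\ldens_\square(A+A)\leq\tfrac{239}{242}<\tfrac{98}{99}=2\,\ldens_\square(A),
\]
although $A+A+K=\Z^d$ for every subgroup $K$ of finite index.
\end{theorem}

If the rectangular densities of the summands exist as limits, Theorem \ref{th:Main} gives a statement about the ordinary lower density along cubes.

\begin{corollary}\label{cor:Cubes}
Let $A,B\subseteq\N^d$ be nonempty, and suppose that $\dens_\square(A)$ and $\dens_\square(B)$ exist. If $\ldens_{[0,1]^d}(A+B)<\dens_\square(A)+\dens_\square(B)$, then the conclusions of Theorem \ref{th:Main} hold with $V=(0,\infty)^d$.
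\end{corollary}

\subsection{A single convex body}

For one body $\Omega$, Theorem \ref{th:Griesmer} gives no information on the shape of the sets $\Psi_j$. The next result finds exact arithmetic structure on balls whose size is proportional to that of $R\Omega$. For subsets of $\R^d$, $|\cdot|$ denotes volume.

\begin{theorem}\label{th:OneBody}
Let $A,B\subseteq\Gamma=\Z^d\times F$ be nonempty, and let $\Omega$ be a convex body with $\delta:=\ldens_\Omega(A)+\ldens_\Omega(B)-\ldens_\Omega(A+B)>0$. There is a sequence $R_n\to\infty$ with the following property. For each $\varepsilon>0$ there are finitely many disjoint balls $W_i\subseteq\Omega$ and cosets $s_i+K_i$ of finite index subgroups such that
\begin{enumerate}
\item $(s_i+K_i)\cap W_i[R_n]\subseteq A+B$ for all $i$ and all large $n$;
\item $\sum_i|W_i|/[\Gamma:K_i]\geq(\delta-\varepsilon)|\Omega|$.
\end{enumerate}
\end{theorem}

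For small $\varepsilon$, some $K_i$ has index at most $1/\delta$. The cosets may vary from ball to ball, so this result complements Theorem \ref{th:Griesmer} without implying it.

\subsection{Compact groups and earlier work}

We use two results on compact abelian groups. In both, $\mu$ is Haar probability measure, and $\mu_*$ is the associated inner measure.

\begin{theorem}[{Kneser \cite[Satz 1]{Kneser56}}]\label{th:Compact}
If $A,B$ are nonempty measurable subsets of a compact abelian group and $\mu_*(A+B)<\mu(A)+\mu(B)$, then $K=H(A+B)$ is open and $\mu(A+B)=\mu(A+K)+\mu(B+K)-\mu(K)$.
\end{theorem}

\begin{theorem}[{Tao \cite[Theorem 1.1]{Tao}}]\label{th:Tao}
If $A,B$ are measurable subsets of a compact connected abelian group and $0\leq t\leq\min\{\mu(A),\mu(B)\}$, then
\[
\int\min\{1_A*1_B,t\}\,d\mu\geq t\min\{\mu(A)+\mu(B)-t,1\}.
\]
\end{theorem}

Sumsets have been studied for other lower densities of lattice points by Freedman \cite{Freedman} and, in connection with Pl\"unnecke's inequality, by Bulinski \cite{Bulinski}. Bj\"orklund and Fish \cite{BF} prove Kneser-type inequalities along arbitrary F{\o}lner sequences under additional hypotheses on the summands. Ackelsberg and Richter \cite{AR} study the case of equality in $\N$, which we do not treat.

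Several ideas below are borrowed. Reducing an inverse theorem to a Mann-type inequality \cite{Mann} by means of Dyson's transform \cite{Dyson} is Kneser's strategy; see \cite[Chapter I]{HR}. Weighted forms of Mann's theorem go back to van der Corput \cite{vdC}. Modelling a set of integers with real, congruence and torus coordinates, and then applying inequalities of Kneser and Brunn--Minkowski type, is the method of Eberhard, Green and Manners \cite{EGM}; see also \cite{JM}. The new steps are a model that can be restricted to individual rays while retaining the fixed elements of $A$ and $B$ (Theorem \ref{th:Model}), and a weighted Mann inequality over such a ray with a compact group as fibre (Lemma \ref{lem:Continuous}).

\subsection{Outline}

We construct the model in \S\ref{sec:Model} and prove the Mann-type inequalities in \S\ref{sec:Mann}. Theorems \ref{th:Main} and \ref{th:AllGroups} and the two corollaries are proved in \S\ref{sec:Main}, Theorem \ref{th:OneBody} in \S\ref{sec:OneBody}, and Theorem \ref{th:Rect} in \S\ref{sec:Rect}.

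\section{Continuous models for discrete sumsets}\label{sec:Model}

\subsection{Statement}

Let $\Gamma=\Z^d\times F$, and let $\bar\Gamma=\varprojlim\Gamma/n!\Gamma$ be its profinite completion. Put $\T=\R/\Z$ and
\[
G:=\bar\Gamma\times\T,
\]
with Haar probability measure $\mu$. We regard $\Gamma$ as the subgroup $\Gamma\times\{0\}$ of $G$. The open subgroups of $G$ are the groups $\tilde K:=\bar K\times\T$, where $K\leq\Gamma$ has finite index and $\bar K$ is its closure in $\bar\Gamma$. For $D\subseteq\Gamma$ we have $\mu(D+\tilde K)=\dens(D+K)$. For $S\subseteq\R^d\times G$ we write $S_x:=\{g:(x,g)\in S\}$.

\begin{theorem}\label{th:Model}
Let $A,B\subseteq\Gamma$, let $C=A+B$, and let $R_n\to\infty$. Put $N_n:=|F|R_n^d$. After passing to a subsequence, there are Borel sets $\tilde A,\tilde B,\tilde C\subseteq\R^d\times G$ with the following properties.
\begin{enumerate}[(a)]
\item\label{it:sum} $\tilde A+\tilde B\subseteq\tilde C$.
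\item\label{it:count} For each convex body $\Omega$ and each coset $s+K$ of a finite index subgroup,
\[
\lim_{n\to\infty}\frac{|A\cap(s+K)\cap\Omega[R_n]|}{N_n}=\int_\Omega\mu\bigl(\tilde A_x\cap(s+\tilde K)\bigr)\,dx.
\]
The same holds for $B$ and $C$.
\item\label{it:origin} $A\subseteq\tilde A_0$, and every point of $\{0\}\times G$ in the closure of $\tilde A$ belongs to $\tilde A$. The same holds for $B$.
\end{enumerate}
\end{theorem}

\subsection{Scaling limits}

Let $X:=\R^d\times\bar\Gamma$, with the product of Lebesgue measure and Haar probability measure. Define $\iota_n:\Gamma\to X$ by $\iota_n(x)=(\pi(x)/R_n,x)$. The measures $N_n^{-1}\sum_{x\in\Gamma}\delta_{\iota_n(x)}$ converge vaguely to Haar measure on $X$. Along a subsequence, therefore, $N_n^{-1}\sum_{x\in A}\delta_{\iota_n(x)}$ converges vaguely to a measure with a Borel density $a:X\to[0,1]$. Passing to further subsequences, define $b$ and $c$ from $B$ and $C$ in the same way.

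\begin{proposition}\label{prop:Local}
For almost every $(x,y)\in X^2$ with $a(x)b(y)>0$, we have $c(x+y)\geq\min\{1,a(x)+b(y)\}$.
\end{proposition}

\begin{proof}
Fix $L\geq1$ and $\eta>0$, and let $I=[-L,L]^d$. Let $E$ be the set of pairs $(x,y)\in(I\times\bar\Gamma)^2$ such that
\[
a(x)\geq2\eta,\qquad b(y)\geq2\eta,\qquad c(x+y)\leq\min\{1,a(x)+b(y)\}-4\eta.
\]
It suffices to show that $E$ is null. Fix $\varepsilon\in(0,1)$. We pass to subsequences freely, as this does not change $a,b,c$. Put
\[
A_n=A\cap I[R_n],\qquad B_n=B\cap I[R_n],\qquad D_n=(2I)[R_n]\setminus C.
\]
Write $\hat A_n,\hat B_n,\hat D_n$ for the Fourier transforms of their indicator functions. These are defined on $\hat\Gamma=\T^d\times\hat F$, which carries Haar probability measure. We write $\|\theta\|$ for the distance from $\theta\in\T^d$ to $0$.

\emph{Step 1: the large spectrum.} Let $\Sigma_n=\{|\hat A_n|\geq\varepsilon N_n\}$. The function $\hat A_n/N_n$ is $O(R_n)$-Lipschitz in the $\T^d$ variable, and by Parseval's identity the square of its $L^2$ norm is $O(R_n^{-d})$. Hence any $R_n^{-1}$-separated subset of the projection of $\Sigma_n$ to $\T^d$ has size bounded independently of $n$. This projection is therefore covered by balls of radius $R_n^{-1}$ about points $\theta_{n,1},\dots,\theta_{n,J}$, with $J$ independent of $n$.

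For $m\in\Z^J$ write $m\cdot\theta_n=\sum_jm_j\theta_{n,j}$. By a diagonal argument we may assume that $R_n\|m\cdot\theta_n\|$ converges in $[0,\infty]$ for every $m$. Let $\Lambda_1$ be the group of those $m$ for which $R_n\|qm\cdot\theta_n\|$ is bounded for some $q\in\N$. The quotient $\Z^J/\Lambda_1$ is torsion-free, so $\Z^J=\Lambda_1\oplus\Lambda_2$ for some $\Lambda_2$. Take a basis $m^{(1)},\dots,m^{(s)}$ of $\Lambda_2$, where $s\geq0$, and put $\omega_{n,i}=m^{(i)}\cdot\theta_n$. Then
\begin{equation}\label{eq:Minor}
R_n\|\rho+m\cdot\omega_n\|\to\infty\qquad\text{for all nonzero }(\rho,m)\in(\mathbb Q/\Z)^d\times\Z^s.
\end{equation}
Moreover, each $\theta_{n,j}$ is the sum of a fixed integer combination of the $\omega_{n,i}$, a torsion point of bounded order, and an error $O(R_n^{-1})$.

\emph{Step 2: an extension of $X$.} Let $Y=X\times\T^s$, and define homomorphisms $\kappa_n:\Gamma\to Y$ by
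\[
\kappa_n(x)=\bigl(\iota_n(x),(\omega_{n,i}\cdot\pi(x))_{i\leq s}\bigr).
\]
The dual group is $\hat Y=\R^d\times\hat\Gamma_{\mathrm{tors}}\times\Z^s$, with Lebesgue measure times counting measure. The dual map is $\hat\kappa_n(\xi,\rho,m)=\xi/R_n+\rho+m\cdot\omega_n$.

If $(\rho,m)\neq0$ and $I'$ is any axis-parallel cube, the average of the character $\rho+m\cdot\omega_n$ over $I'[R_n]$ tends to $0$. Indeed, it vanishes if $\rho$ is nontrivial on $F$, and otherwise we sum geometric series and use \eqref{eq:Minor}. By Weyl's criterion, $N_n^{-1}\sum_{x\in\Gamma}\delta_{\kappa_n(x)}$ converges vaguely to Haar measure on $Y$.

We may thus assume that the corresponding sums over $A_n,B_n,D_n$ converge weakly to measures with compactly supported densities $f,g,h:Y\to[0,1]$. Their averages over $\T^s$ are almost everywhere equal to $a1_{I\times\bar\Gamma}$, $b1_{I\times\bar\Gamma}$ and $(1-c)1_{2I\times\bar\Gamma}$, respectively. Also $N_n^{-1}\hat A_n\circ\hat\kappa_n\to\hat f$ pointwise and boundedly, and likewise for $g$ and $h$.

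\emph{Step 3: counting.} Let $Z\subseteq\hat Y$ be the product of a cube and a finite set. By Step 1, if $Z$ is large enough then $\Sigma_n\subseteq\hat\kappa_n(Z)$ for all $n$. By \eqref{eq:Minor}, $\hat\kappa_n$ is injective on $Z$ for large $n$, and it then multiplies measures of subsets of $Z$ by $N_n^{-1}$. Since $A_n+B_n$ is disjoint from $D_n$, we have $\int_{\hat\Gamma}\hat A_n\hat B_n\overline{\hat D_n}=0$. By the Cauchy--Schwarz inequality and Parseval's identity,
\begin{align*}
\Bigl|\int_Z\hat f\hat g\overline{\hat h}\Bigr|
&=\lim_{n\to\infty}N_n^{-2}\Bigl|\int_{\hat\Gamma\setminus\hat\kappa_n(Z)}\hat A_n\hat B_n\overline{\hat D_n}\Bigr|\\
&\leq\limsup_{n\to\infty}\varepsilon N_n^{-1}|B_n|^{1/2}|D_n|^{1/2}\leq\varepsilon(4L)^d.
\end{align*}
The integrand on the left is integrable on $\hat Y$. Letting $Z$ increase to $\hat Y$ and applying Plancherel's theorem, we obtain
\begin{equation}\label{eq:Count}
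\int_Y\int_Yf(v)g(v')h(v+v')\,dv\,dv'\leq\varepsilon(4L)^d.
\end{equation}

\emph{Step 4: the fibres.} For almost every $(x,y)\in E$, the subsets $S=\{f(x,\cdot)\geq\eta\}$ and $S'=\{g(y,\cdot)\geq\eta\}$ of $\T^s$ have measures at least $a(x)-\eta$ and $b(y)-\eta$. Put $\varphi=\min\{1_S*1_{S'},\eta\}$. Theorem \ref{th:Tao} gives
\[
\int_{\T^s}\varphi\cdot h(x+y,\cdot)\geq\eta\bigl(\min\{1,a(x)+b(y)\}-3\eta\bigr)-\eta\,c(x+y)\geq\eta^2.
\]
As $f(x,\cdot)*g(y,\cdot)\geq\eta^2\varphi$, the fibre over $(x,y)$ contributes at least $\eta^4$ to \eqref{eq:Count}. So $E$ has measure at most $\varepsilon(4L)^d\eta^{-4}$. Since $\varepsilon$ was arbitrary, $E$ is null.
\end{proof}

\subsection{Proof of Theorem \ref{th:Model}}

Identify $\R^d\times G$ with $X\times\T$. Put
\[
\mathcal A:=\{(x,t\bmod1):x\in X,\ 0<t<a(x)\},
\]
and define $\mathcal B,\mathcal C$ from $b,c$ in the same way. These sets satisfy \ref{it:count}, as do any sets differing from them by null sets. By Proposition \ref{prop:Local}, $p+q\in\mathcal C$ for almost every $(p,q)\in\mathcal A\times\mathcal B$. We now remove the exceptions.

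Let
\[
\mathcal A^\sharp:=\{p:(p+\mathcal B)\setminus\mathcal C\text{ is null}\},\qquad
\mathcal B^\sharp:=\{q:(\mathcal A+q)\setminus\mathcal C\text{ is null}\}.
\]
These sets are closed, since translation is continuous in $L^1_{\mathrm{loc}}$. By Fubini's theorem they contain almost all of $\mathcal A$ and $\mathcal B$, respectively. If $e\in A$, then $e+B\subseteq C$ and $\iota_n(e)\to(0,e)$, so $c(x+(0,e))\geq b(x)$ almost everywhere. Hence $\{0\}\times A\subseteq\mathcal A^\sharp$. Likewise $\{0\}\times B\subseteq\mathcal B^\sharp$.

Take a shrinking base $(U_j)$ of compact neighbourhoods of $0$ in $\R^d\times G$. For a Borel set $S$, let $S^\circ$ be the Borel set of points $p$ at which the average of $1_S$ over $p+U_j$ tends to $1$. These averages converge to $1_S$ in $L^1_{\mathrm{loc}}$. After passing to a subsequence of $(U_j)$, we may therefore assume that $S^\circ\triangle S$ is null for $S=\mathcal A,\mathcal B,\mathcal C$. With $G_0=\{0\}\times G$, define
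\[
\tilde A:=\mathcal A^\sharp\cap(\mathcal A^\circ\cup G_0),\qquad
\tilde B:=\mathcal B^\sharp\cap(\mathcal B^\circ\cup G_0),\qquad
\tilde C:=\mathcal C^\circ\cup G_0.
\]
These differ from $\mathcal A,\mathcal B,\mathcal C$ by null sets, which gives \ref{it:count}. Property \ref{it:origin} follows from the preceding paragraph. Finally, the definitions give $\mathcal A^\sharp+\mathcal B^\circ\subseteq\mathcal C^\circ$ and $\mathcal A^\circ+\mathcal B^\sharp\subseteq\mathcal C^\circ$. Together with $G_0+G_0=G_0$, this proves \ref{it:sum}. \qed

\section{Mann-type inequalities}\label{sec:Mann}

\subsection{Dyson's transform}

Let $A,B$ be subsets of an abelian group with $0\in B$, and let $e\in A$. The \emph{$e$-transform} of $(A,B)$ is the pair
\[
A'=A\cup(B+e),\qquad B'=B\cap(A-e).
\]
It satisfies $0\in B'$ and $A'\subseteq A'+B'\subseteq A+B$. The map $b\mapsto b+e$ is a bijection from $B\setminus B'$ to $A'\setminus A$. For $b\in B\setminus B'$ we say that $b$ is \emph{moved} to $b+e$.

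\subsection{Finite fibres}

Let $Q$ be a finite abelian group, and let $0<w_0\leq w_1\leq\cdots$ be weights for which $w_{j+1}/w_j$ is nonincreasing. The \emph{level} of $(j,g)\in\Z_{\geq0}\times Q$ is $j$. For $S\subseteq\Z_{\geq0}\times Q$ with fibres $S_j$, put
\[
S(x):=\sum_{j=0}^xw_j\frac{|S_j|}{|Q|},\qquad W(x):=\sum_{j=0}^xw_j.
\]

\begin{lemma}\label{lem:Discrete}
Let $A,B\subseteq\Z_{\geq0}\times Q$ be finite, with $0\in B$. Let $M\geq1$ and $N\geq0$ be integers, and let $\gamma\in\R$. Assume that
\begin{enumerate}
\item $A(x)+B(x)\geq\gamma W(x)$ for $0\leq x\leq N$;
\item $|A_j+H|\geq\gamma|Q|$ whenever $0\leq j<M$ and $H\leq Q$ has index at most $M$.
\end{enumerate}
Then $(A+B)(N)\geq(\gamma-1/M)W(N)$.
\end{lemma}

\begin{proof}
We transform the pair in stages $\ell=0,1,\dots,N$. In stage $\ell$ we apply $e$-transforms, with $e$ an element of level $\ell$ in the current first set, until none of them changes the pair. Each change shrinks the second set, so each stage ends. Let $B^{(\ell)}$ be the second set after stage $\ell$, and let $A^*$ be the first set after stage $N$. Then $A\subseteq A^*\subseteq A+B$.

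Elements added to the first set in stage $\ell$ have level at least $\ell$. Thus its level $\ell$ is final when stage $\ell$ ends. As the sets $B^{(\ell)}$ decrease, it follows that
\begin{equation}\label{eq:Stuck}
B^{(\ell)}+e\subseteq A^*\qquad\text{for all }e\in A^*\text{ of level at most }\ell.
\end{equation}

Put $\gamma'=\gamma-1/M$. We prove $A^*(x)\geq\gamma'W(x)$ for $0\leq x\leq N$ by strong induction on $x$. Let $L$ be the set of those $b\in B$ whose level $i$ satisfies $i\leq x$ and $b\in B^{(x-i)}$.

\emph{Case 1: some $b\in L$ has level $i\geq1$.} By \eqref{eq:Stuck}, $|A^*_{i+j}|\geq|A^*_j|$ for $0\leq j\leq x-i$. In this range the numbers $u_j=w_j(|A^*_j|/|Q|-\gamma')$ have nonnegative partial sums, by the induction hypothesis. The ratios $w_{i+j}/w_j$ are positive and nonincreasing in $j$. Summation by parts gives
\[
\sum_{j=0}^{x-i}w_{i+j}\Bigl(\frac{|A^*_{i+j}|}{|Q|}-\gamma'\Bigr)\geq\sum_{j=0}^{x-i}\frac{w_{i+j}}{w_j}u_j\geq0.
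\]
Adding the inequality $A^*(i-1)\geq\gamma'W(i-1)$ finishes this case.

\emph{Case 2: all elements of $L$ have level $0$.} Each $b\in B\setminus L$ of level $i\leq x$ was moved in some stage $\ell\leq x-i$. It was therefore moved to an element of $A^*\setminus A$ whose level lies between $i$ and $x$. Distinct elements are moved to distinct elements, and the weights are nondecreasing. Hence
\[
A^*(x)\geq A(x)+B(x)-w_0\frac{|L|}{|Q|}\geq\gamma W(x)-w_0\frac{|L|}{|Q|}.
\]
Since $W(x)\geq(x+1)w_0$, we are done if $x\geq M$ or $|L|\leq|Q|/M$. Otherwise $L$ generates a subgroup $H\leq Q$ of index less than $M$. By \eqref{eq:Stuck}, $A_j^*+L\subseteq A_j^*$ for $j\leq x$, so $A^*_j\supseteq A_j+H$ for these $j$. As $x<M$, hypothesis (ii) yields $A^*(x)\geq\gamma W(x)$.
\end{proof}

\subsection{Compact fibres}

Let $G=\bar\Gamma\times\T$ as in \S\ref{sec:Model}. For a Borel set $S\subseteq[0,\infty)\times G$ put
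\[
\lambda_T(S):=d\int_0^T\mu(S_t)\,t^{d-1}\,dt,
\]
so that the whole space has $\lambda_T$-measure $T^d$.

\begin{lemma}\label{lem:Continuous}
Let $A,B\subseteq[0,1]\times G$ be compact, with $0\in B$, and let $M\in\N$. Assume that $\lambda_T(A)+\lambda_T(B)\geq\gamma T^d$ for $0\leq T\leq1$, and that $\mu(A_0+H)\geq\gamma$ for every open subgroup $H\leq G$ of index at most $M$. Then $\lambda_1(A+B)\geq\gamma-1/M$.
\end{lemma}

\begin{proof}
Let $n\in\N$, choose a prime $p>\max\{n,M\}$, and put $Q=(\Gamma/n!\Gamma)\times\Z/p\Z$. Partition $[0,\infty)\times G$ into the cells
\[
\Bigl[\frac jn,\frac{j+1}n\Bigr)\times(s+n!\bar\Gamma)\times\Bigl[\frac lp,\frac{l+1}p\Bigr),\qquad(j,s,l)\in\Z_{\geq0}\times Q.
\]
For $j<n$ such a cell has $\lambda_1$-measure $w_j/(n^d|Q|)$, where $w_j=d\int_j^{j+1}t^{d-1}dt$. These weights are nondecreasing. They are log-concave, because a convolution of log-concave functions on $\R$ is log-concave.

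Let $A'$ index the cells that meet $A+([0,M/n]\times\{0\})$, and let $B'$ index the cells that meet $B$. Hypothesis (i) of Lemma \ref{lem:Discrete} holds with $N=n-1$, by our assumption at $T=(x+1)/n$. A subgroup $H\leq Q$ of index at most $M<p$ contains $\{0\}\times\Z/p\Z$. The cells of $G$ that it indexes therefore form an open subgroup $\tilde H$ of the same index. For $j<M$, the cells indexed by $A'_j+H$ cover $A_0+\tilde H$, so hypothesis (ii) holds too.

By Lemma \ref{lem:Discrete}, the union of the cells indexed by $A'+B'$ has $\lambda_1$-measure at least $\gamma-1/M$. For large $n$ this union lies in any prescribed neighbourhood of the compact set $A+B$. Outer regularity of $\lambda_1$ completes the proof.
\end{proof}

\subsection{An inequality for lower density}

For $A,B\subseteq\Gamma=\Z^d\times F$, define the \emph{joint lower density}
\[
\ldens_V(A,B):=\inf_{\Omega\in\mathcal K(V)}\liminf_{R\to\infty}\frac{|A\cap\Omega[R]|+|B\cap\Omega[R]|}{|\Omega[R]|}.
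\]
It is at least $\ldens_V(A)+\ldens_V(B)$, and it is unchanged when either set is translated. It is also unchanged by $e$-transforms, since $1_{A'}+1_{B'+e}=1_A+1_{B+e}$.

\begin{proposition}\label{prop:Mann}
Let $A,B\subseteq\Gamma$ with $0\in B$, and let $M\in\N$. Assume that $\ldens_V(A,B)\geq\gamma$, and that $\dens(A+H)\geq\gamma$ for every $H\leq\Gamma$ of index at most $M$. Then $\ldens_V(A+B)\geq\gamma-1/M$.
\end{proposition}

\begin{proof}
Fix $\Omega\in\mathcal K(V)$. Choose $R_n\to\infty$ along which $\ldens_\Omega(A+B)$ is attained, and apply Theorem \ref{th:Model}. For a unit vector $u$ let
\[
\tilde A^u:=\{(t,g):t\geq0,\ (tu,g)\in\tilde A\},
\]
and define $\tilde B^u,\tilde C^u$ in the same way. Then $\tilde A^u+\tilde B^u\subseteq\tilde C^u$.

If $U\subseteq V$ is a small closed cap of the unit sphere and $T>0$, then the sector $\{tu:0\leq t\leq T,\ u\in U\}$ belongs to $\mathcal K(V)$. (For $d=1$, a cap is a point.) By Theorem \ref{th:Model}\ref{it:count} and polar coordinates, the average of $\lambda_T(\tilde A^u)+\lambda_T(\tilde B^u)$ over $u\in U$ is at least $\gamma T^d$. We apply the Lebesgue differentiation theorem for each rational $T$ and then use continuity in $T$. This shows that almost every unit vector $u\in V$ satisfies
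\begin{equation}\label{eq:Ray}
\lambda_T(\tilde A^u)+\lambda_T(\tilde B^u)\geq\gamma T^d\qquad\text{for all }T\geq0.
\end{equation}
We claim that each such $u$ also satisfies
\begin{equation}\label{eq:RayC}
\lambda_T(\tilde C^u)\geq(\gamma-1/M)T^d\qquad\text{for all }T\geq0.
\end{equation}

By rescaling $t$, it suffices to treat $T=1$. Let $\varepsilon>0$. For each $i\geq1$, choose a compact subset of $\tilde A^u\cap([2^{-i},2^{1-i}]\times G)$ that omits $\lambda_1$-measure at most $\varepsilon2^{-i(d+1)}$. Let $A'$ be the union of these subsets and $\{0\}\times\tilde A_0$. Then $A'\subseteq\tilde A^u$, and $A'$ is compact by Theorem \ref{th:Model}\ref{it:origin}. Only the indices with $2^{-i}<T$ affect $\lambda_T$, so
\[
\lambda_T(A')\geq\lambda_T(\tilde A^u)-\varepsilon T^d\qquad(0\leq T\leq1).
\]
Construct $B'\subseteq\tilde B^u$ in the same way. We have $0\in B'$ and $A\subseteq A'_0$, so by \eqref{eq:Ray} Lemma \ref{lem:Continuous} applies with $\gamma-2\varepsilon$ in place of $\gamma$. It gives $\lambda_1(\tilde C^u)\geq\gamma-2\varepsilon-1/M$, and \eqref{eq:RayC} follows.

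The body $\Omega$ is a union of segments $[0,T(u)u]$ with $u\in V$. Integrating \eqref{eq:RayC} at $T=T(u)$ over $u$, we get
\[
\ldens_\Omega(A+B)=\frac1{|\Omega|}\int_\Omega\mu(\tilde C_x)\,dx\geq\gamma-\frac1M.\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{th:Main} and \ref{th:AllGroups}}\label{sec:Main}

\subsection{Periodic pieces of the sumset}

We prove Theorem \ref{th:Main} under the hypothesis
\begin{equation}\label{eq:Joint}
\delta:=\gamma-\ldens_V(A+B)>0,\qquad\text{where }\gamma:=\ldens_V(A,B),
\end{equation}
which is implied by \eqref{eq:Hyp}.

\begin{lemma}\label{lem:Piece}
Assume \eqref{eq:Joint}. Each $x\in A+B$ lies in a set $P$ such that $H(P)$ has index at most $2/\delta$ and $\dens_\Omega(P\setminus(A+B))=0$ for all $\Omega\in\mathcal K(V)$.
\end{lemma}

\begin{proof}
After translating $A$ and $B$ we may assume that $x=0\in A\cap B$. Fix an integer $M\geq2/\delta$. The subgroup $M!\Gamma$ has finite index and lies in every subgroup of index at most $M$. Among the pairs obtained from $(A,B)$ by finitely many transforms, choose $(A',B')$ so that $P_M:=A'+M!\Gamma$ has maximal density. Note that $0\in P_M$.

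For each $e\in A'$, maximality and the $e$-transform show that $B'+e\subseteq P_M$. Thus $P_M+B'\subseteq P_M$. As $P_M$ is a finite union of cosets, this means $B'\subseteq H(P_M)$. Hence
\begin{equation}\label{eq:GammaBound}
\gamma=\ldens_V(A',B')\leq\dens(P_M)+\dens(H(P_M)).
\end{equation}
Also $A'+B'\subseteq P_M\cap(A+B)$. Applying Proposition \ref{prop:Mann} to $(A',B')$, with $\min\{\gamma,\dens(P_M)\}$ in place of $\gamma$, we obtain
\begin{equation}\label{eq:PM}
\gamma-\delta\geq\ldens_V\bigl(P_M\cap(A+B)\bigr)\geq\min\{\gamma,\dens(P_M)\}-1/M.
\end{equation}
Since $1/M\leq\delta/2$, the minimum equals $\dens(P_M)$ and is at most $\gamma-\delta/2$. By \eqref{eq:GammaBound}, $H(P_M)$ has index at most $2/\delta$.

The group $\Gamma$ has only finitely many subgroups of index at most $2/\delta$. So one set $P$ equals $P_M$ for infinitely many $M$. For this set \eqref{eq:PM} gives $\ldens_V(P\cap(A+B))\geq\dens(P)$, as required.
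\end{proof}

\subsection{Proof of Theorem \ref{th:Main}}

Let $K_0$ be the intersection of all subgroups of index at most $2/\delta$. It has finite index. By Lemma \ref{lem:Piece}, each of the finitely many cosets of $K_0$ that meet $A+B$ is contained in $A+B$ up to a set of $\dens_\Omega$-density zero, for every $\Omega\in\mathcal K(V)$. Put $K=H(A+B+K_0)$ and $k=[\Gamma:K]$. Then $A+B+K=A+B+K_0$, and \ref{it:dens} follows.

Next,
\[
\dens(A+B+K)=\gamma-\delta<\gamma\leq\dens(A+K)+\dens(B+K).
\]
The image of $A+B$ in $\Gamma/K$ has trivial stabilizer, so Theorem \ref{th:Compact} in $\Gamma/K$ gives \ref{it:eq}.

Suppose that \ref{it:cofinite} fails. Then there are points $x_n\in(A+B+K)\setminus(A+B)$ such that $R_n:=|\pi(x_n)|\to\infty$ and $\pi(x_n)/R_n\to u\in V$. Let $\Omega$ be the convex hull of $0$, $u$ and a closed ball about $u/2$ that is contained in $V$. Then $\Omega\in\mathcal K(V)$ and $u-\Omega=\Omega$, so
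\begin{equation}\label{eq:Symmetric}
\bigl|\Omega[R_n]\setminus(x_n-\Omega[R_n])\bigr|=o(|\Omega[R_n]|).
\end{equation}
Choose $a_n\in A$ and $b_n\in B$ with $x_n\in a_n+b_n+K$. For every $y\in a_n+K$, either $y\in(A+K)\setminus A$ or $x_n-y\in(B+K)\setminus B$. By \eqref{eq:Symmetric},
\[
\frac{|((A+K)\setminus A)\cap\Omega[R_n]|+|((B+K)\setminus B)\cap\Omega[R_n]|}{|\Omega[R_n]|}\geq\frac1k-o(1).
\]
Therefore $\gamma\leq\dens(A+K)+\dens(B+K)-1/k=\gamma-\delta$, a contradiction.

Finally, let $V=\R^d\setminus\{0\}$ and suppose that $x\in(A+B+K)\setminus(A+B)$. Then \eqref{eq:Symmetric} holds with $x_n=x$, $R_n=n$ and $\Omega$ the unit ball. The same contradiction results, which proves \ref{it:exact}. \qed

\subsection{The corollaries}

\begin{proof}[Proof of Corollary \ref{cor:r}]
Let $S_j=A_1+\dots+A_j$. For some $j\geq2$ we must have $\ldens_V(S_j)<\ldens_V(S_{j-1})+\ldens_V(A_j)$. Theorem \ref{th:Main} gives a subgroup $K_0$ for which $S_j$ satisfies \ref{it:dens}, \ref{it:cofinite} and \ref{it:exact}. These properties pass to translates of $S_j$; for \ref{it:cofinite}, use a slightly larger closed cone. The set $S+K_0$ is a finite union of sets $S_j+t+K_0$ with $S_j+t\subseteq S$. So $S$ has the same three properties, and we may replace $K_0$ by $K=H(S+K_0)$. In $\Gamma/K$ the image of $S$ has trivial stabilizer, hence so does the image of every $S_i$. Applying Theorem \ref{th:Compact} $r-1$ times gives the stated inequality.
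\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Cubes}]
By inclusion and exclusion, $\dens_\Omega(A)=\dens_\square(A)$ for each axis-parallel box $\Omega\subseteq[0,\infty)^d$. By approximation, the same holds for each convex body in $[0,\infty)^d$. Thus $\ldens_V(A)=\dens_\square(A)$, and likewise for $B$. The cube $[0,1]^d$ contains members of $\mathcal K(V)$ of volume arbitrarily close to $1$, so $\ldens_V(A+B)\leq\ldens_{[0,1]^d}(A+B)$. Hence \eqref{eq:Hyp} holds.
\end{proof}

\subsection{Proof of Theorem \ref{th:AllGroups}}

Let $\delta=\ldens_{\mathcal L}(A)+\ldens_{\mathcal L}(B)-\ldens_{\mathcal L}(A+B)$. For $\Lambda\in\mathcal L$ put $C_\Lambda=(A\cap\Lambda)+(B\cap\Lambda)\subseteq A+B$. There is a cofinal family $\mathcal L'\subseteq\mathcal L$ whose members meet both $A$ and $B$ and satisfy
\[
\ldens_\Lambda(C_\Lambda)<\ldens_\Lambda(A)+\ldens_\Lambda(B)-\delta/2.
\]
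For $\Lambda\in\mathcal L'$, apply Theorem \ref{th:Compact} if $\Lambda$ is finite, and parts \ref{it:eq} and \ref{it:exact} of Theorem \ref{th:Main} otherwise. We obtain $K_\Lambda\leq\Lambda$ with $C_\Lambda+K_\Lambda=C_\Lambda$ and
\[
\ldens_\Lambda(C_\Lambda)\geq\ldens_\Lambda(A)+\ldens_\Lambda(B)-1/[\Lambda:K_\Lambda].
\]
Thus $[\Lambda:K_\Lambda]\leq N:=\lfloor2/\delta\rfloor$.

Let $x_0,\dots,x_N\in\Gamma$. For each $\Lambda\in\mathcal L'$ containing these points, there are $i<j$ with $x_i-x_j\in K_\Lambda$. As there are finitely many pairs $(i,j)$, one pair works for a cofinal family of $\Lambda$. Every element of $A+B$ lies in $C_\Lambda$ for some member of that family, so $x_i-x_j\in H(A+B)=K$. Hence $K$ has index at most $N$.

All sufficiently large $\Lambda$ map onto $\Gamma/K$, so $\ldens_{\mathcal L}$ agrees with $\dens$ on unions of cosets of $K$. It follows that $\dens(A+B)<\dens(A+K)+\dens(B+K)$, and Theorem \ref{th:Compact} in $\Gamma/K$ gives the asserted equation. \qed

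\section{Proof of Theorem \ref{th:OneBody}}\label{sec:OneBody}

Put $\alpha=\ldens_\Omega(A)$ and $\beta=\ldens_\Omega(B)$. Both are positive, since $\delta>0$ and $\ldens_\Omega(A+B)\geq\max\{\alpha,\beta\}$. Choose $R_n\to\infty$ along which $\ldens_\Omega(A+B)$ is attained, and apply Theorem \ref{th:Model}. In this section we write
\[
a(x)=\mu(\tilde A_x),\qquad b(x)=\mu(\tilde B_x),\qquad c(x)=\mu(\tilde C_x)\qquad(x\in\R^d).
\]

Say that a coset $s+K$ of a finite index subgroup is \emph{present at} $z\in\R^d$ if there is an open ball $W\ni z$ with $(s+K)\cap W[R_n]\subseteq A+B$ for all large $n$. Let $p(z)$ be the largest value of $1/[\Gamma:K]$ among the cosets present at $z$, or $0$ if there are none. The function $p$ is lower semicontinuous.

Call $x$ \emph{$A$-regular} if $a(x)>0$ and $x$ is a Lebesgue point of each of the countably many functions $x\mapsto\mu(\tilde A_x\cap(s+\tilde K))$. Define $B$-regular points in the same way.

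\begin{claim}
If $x$ is $A$-regular and $y$ is $B$-regular, then $c(x+y)+p(x+y)\geq a(x)+b(y)$.
\end{claim}

\begin{proof}[Proof of Claim]
We may assume $c(x+y)<a(x)+b(y)$. Since $\tilde A_x+\tilde B_y\subseteq\tilde C_{x+y}$, Theorem \ref{th:Compact} gives an open subgroup $\tilde K\leq G$, of index $k$ say, with
\begin{equation}\label{eq:Fibre}
\mu(\tilde A_x+\tilde K)+\mu(\tilde B_y+\tilde K)-1/k\leq c(x+y)<a(x)+b(y).
\end{equation}
By the first inequality, it suffices to prove $p(x+y)\geq1/k$.

Choose $s,t\in\Gamma$ such that $s+\tilde K$ meets $\tilde A_x$ and $t+\tilde K$ meets $\tilde B_y$. By \eqref{eq:Fibre}, the measures of $(\tilde A_x+\tilde K)\setminus\tilde A_x$ and $(\tilde B_y+\tilde K)\setminus\tilde B_y$ sum to less than $1/k$. Therefore
\[
\mu(\tilde A_x\cap(s+\tilde K))+\mu(\tilde B_y\cap(t+\tilde K))>1/k.
\]
By regularity and Theorem \ref{th:Model}\ref{it:count}, there are $\eta>0$ and a closed ball $D$ centred at $0$ such that the sets
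\[
A_n=A\cap(s+K)\cap(x+D)[R_n],\qquad B_n=B\cap(t+K)\cap(y+D)[R_n]
\]
satisfy $|A_n|+|B_n|>(1+2\eta)^d|D|N_n/k$ for large $n$.

Let $v\in(s+t+K)\cap(x+y+\eta D)[R_n]$. Both $A_n$ and $v-B_n$ lie in $(s+K)\cap(x+(1+\eta)D)[R_n]$, a set with $((1+\eta)^d+o(1))|D|N_n/k$ elements. For large $n$, independently of $v$, they must intersect, and so $v\in A+B$. Thus $s+t+K$ is present at $x+y$.
\end{proof}

Let $\tau=\alpha/(\alpha+\beta)$, and consider the following subsets of $\R^{d+1}$:
\begin{align*}
S&=\{(x,t):x\in\tau\Omega\text{ is $A$-regular},\ 0<t<a(x)\},\\
S'&=\{(y,t):y\in(1-\tau)\Omega\text{ is $B$-regular},\ 0<t<b(y)\}.
\end{align*}
Since $\ldens_{\tau\Omega}=\ldens_\Omega$, the volume of $S$ is at least $\alpha\tau^d|\Omega|=\tau^{d+1}(\alpha+\beta)|\Omega|$. Similarly, the volume of $S'$ is at least $(1-\tau)^{d+1}(\alpha+\beta)|\Omega|$. By the Claim and the convexity of $\Omega$,
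\[
S+S'\subseteq\{(z,t):z\in\Omega,\ 0<t<c(z)+p(z)\}.
\]
The Brunn--Minkowski inequality in $\R^{d+1}$ now gives $\int_\Omega(c+p)\geq(\alpha+\beta)|\Omega|$. As $\int_\Omega c=\ldens_\Omega(A+B)|\Omega|$, we conclude that $\int_\Omega p\geq\delta|\Omega|$.

For almost every $z\in\Omega$ with $p(z)>0$, each sufficiently small ball $W$ centred at $z$ has three properties: it lies in $\Omega$, it satisfies conclusion (i) for a coset of index $1/p(z)$, and $\int_Wp\leq(p(z)+\varepsilon/2)|W|$. By Vitali's covering theorem, countably many disjoint balls $W_i$ of this kind, with centres $z_i$, cover almost all of $\Omega\cap\{p>0\}$. Then $\sum_ip(z_i)|W_i|\geq(\delta-\varepsilon/2)|\Omega|$, and a finite subfamily satisfies (ii). \qed

\section{Proof of Theorem \ref{th:Rect}}\label{sec:Rect}

It suffices to treat $d=2$, since $A\times\N^{d-2}$ then works for larger $d$. Write $Q(i,j)=(i-1,i]\times(j-1,j]$, and put
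\[
E=Q(9,11)\cup Q(10,10)\cup Q(11,9),\qquad U=Q(10,11)\cup Q(11,10).
\]
No point of $U$ is coordinatewise less than or equal to a point of $E$. Let $R_n=n!$ and
\[
A=\Bigl(\{x\in\N^2:x_1\text{ is even}\}\setminus\bigcup_{n\geq2}R_nE\Bigr)\cup\Bigl(\N^2\cap\bigcup_{n\geq2}R_nU\Bigr).
\]
The set $A$ contains arbitrarily large squares, so $A+A+K=\Z^2$ for every $K$ of finite index.

\subsection{The density of \texorpdfstring{$A$}{A}}

For $x,y\geq0$ let
\[
\phi(x,y)=|E\cap([0,x]\times[0,y])|-|U\cap([0,x]\times[0,y])|.
\]
Suppose that $x$ and $y$ are integers and that the rectangle contains exactly $j$ of the three squares of $E$. If $j=0$ it contains no square of $U$. If $j\geq1$ it contains $j-1$ squares of $U$, and $xy\geq99$. Thus $\phi(x,y)\leq xy/99$ at integer points. Both sides are affine in each variable on every unit square of the integer grid, so the inequality holds for all $x,y\geq0$. Equality holds at $(9,11)$.

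Given large $n_1,n_2$, let $n$ be maximal with $8R_n<\min\{n_1,n_2\}$. The rectangle $[1,n_1]\times[1,n_2]$ misses $R_m(E\cup U)$ for $m>n$. The sets with $m<n$ contain $O(R_{n-1}^2)=o(n_1n_2)$ lattice points in total. So the number of points of $A$ in the rectangle is
\[
\tfrac12n_1n_2-\tfrac12R_n^2\,\phi(n_1/R_n,n_2/R_n)+o(n_1n_2).
\]
Hence $\ldens_\square(A)=\frac12(1-\frac1{99})=\frac{49}{99}$.

\subsection{The density of \texorpdfstring{$A+A$}{A+A}}

Let $z\in R_nE$ have odd first coordinate, and suppose that $z=a+a'$ with $a,a'\in A$. One summand, say $a$, has odd first coordinate, so $a\in R_mU$ for some $m$. Since $a\leq z$ coordinatewise, we must have $m<n$. Both coordinates of $a$ are therefore at most $11R_{n-1}$. On the other hand $a'\notin R_nE$, because $A$ is disjoint from $R_nE$. So $z$ lies within $O(R_{n-1})$ of the boundary of $R_nE$, which is true of only $o(R_n^2)$ lattice points.

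It follows that $A+A$ omits at least $(\frac32-o(1))R_n^2$ points of $[1,11R_n]^2$. Therefore
\[
\ldens_\square(A+A)\leq1-\frac3{242}=\frac{239}{242}<\frac{98}{99}=2\,\ldens_\square(A).
\]
This completes the proof. \qed

\end{document}
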